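\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\journal{}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newproof{proof}{Proof}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\zint}{\mathbb{Z}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\ZCFGr}{$\zint$-CFCG$_{\mathrm{R}}$}
\newcommand{\ZVASS}{$\zint$-VASS}
\newcommand{\ZVAS}{$\zint$-VAS}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\coNEXP}{\textsf{coNEXP}}
\newcommand{\PiP}{$\Pi_2^{\mathsf{P}}$}
\newcommand{\reach}{\mathit{reach}}

\begin{document}

\begin{frontmatter}

\title{Lazy Resets in Context-Free Commutative Grammars with Integer
  Counters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
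  We give a short proof of the theorem of Chistikov, Haase and Halfon
  that context-free commutative grammars with resettable integer
  counters have NP-complete reachability and coverability problems,
  and that an existential Presburger formula for their reachability
  relation is computable in polynomial time. We allow a run to skip
  any reset at the price of a debt, which only a later reset of the
  same counter can cancel. With $d$ counters, the reachability
  relation is then read off the $(2d+1)$-st power of one easily
  defined relation. The proof assumes no result about grammars or
  Petri nets. We also give a short proof of the same authors' theorem
  that inclusion for integer vector addition systems is
  $\Pi_2^{\mathrm{P}}$-complete, even in unary.
\end{abstract}

\end{frontmatter}

\section{Introduction}

This paper revisits the reachability problem for context-free
commutative grammars whose productions update and reset integer
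counters. The problem comes from the theory of Petri nets, so we
describe it in that language first.

A reset arc empties a place of a Petri net in a single step. Such arcs
make reachability undecidable~\cite{DFS98}, but the picture changes if
the places that are reset may hold negative values. Haase and
Halfon~\cite{HH14} proved that reachability is \NP-complete for finite
automata with resettable integer counters. Chistikov, Haase and
Halfon~\cite{CHH18} replaced the automaton by a communication-free
Petri net, in which each transition consumes a single token, or
equivalently by a context-free commutative grammar. Their main theorem
provides, in polynomial time, an existential Presburger formula for
the reachability relation. It follows that reachability and
coverability are \NP-complete and that reachability sets are
semi-linear.

The difficulty is that resets do not commute with additions. An
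addition contributes to the final value of a counter only if that
counter is not reset \emph{later}. The proof in~\cite{CHH18} therefore
describes the future of a run inside the formula. It guesses a
permutation listing the productions in the order of their last
occurrences, and defines the Parikh images of the segments in between.
It then proves by induction that the final counter values are a sum of
terms masked according to this permutation. Finally, since the sum is
not linear, it evaluates the sum with two further families of
variables.

\subsubsection*{Our contribution.}

We prove the same theorem without describing the future. A production
may be applied \emph{eagerly}, with its usual effect, or
\emph{lazily}, omitting its resets. Each omitted reset increases the
\emph{debt} of its counter, and each executed reset clears that debt.
A counter without debt has its correct value, and to end without debts
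it is enough to execute the last reset of each counter. Between the at
most $d$ eager steps that this takes, where $d$ is the number of
counters, there are only additions. The formula is thus a chain of
$2d+1$ identical links, each of which says ``one eager step, or any
number of lazy steps''. The permutation, the masked sum and its
linearization all disappear.

The proof consists of this observation (Lemma~\ref{lem:lazy}) and the
classical description of Parikh images of derivations
(Lemma~\ref{lem:euler}). The latter is quoted in~\cite{CHH18} and is
proved here. The construction of the formula uses no outside result,
and the \NP\ bound uses only that existential Presburger arithmetic is
in \NP. The formula of~\cite{CHH18} has additional free variables for
the permutation and the segments. We have no need for them, but
Corollary~\ref{cor:gpi} recovers that form of the statement too.

For completeness, Section~\ref{sec:inclusion} gives a short proof of
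the second result of~\cite{CHH18}, the \PiP-completeness of inclusion
for integer vector addition systems. It needs neither variants of
\textsc{Subset Sum} nor a translation from binary to unary.

\subsubsection*{Related Work.}

The closest work is~\cite{HH14,CHH18}, from which we take the basic
observation that only the last reset of a counter matters. For
finite-state control, Blondin, Haase, Mazowiecki and
Raskin~\cite[Thm.~5.3]{BHMR21} have another short proof of the \NP\
bound. They guess at most $d+1$ reset matrices, store them in the
control states by means of a general reduction for affine systems, and
invoke the \NP\ bound for systems without resets. Kucharek and
Hofman~\cite{KH26} extend this method to certain transfers. The method
relies on a global control state, which a commutative grammar lacks,
and it gives a nondeterministic reduction rather than a single small
formula. Pimpalkhare and Kincaid~\cite{PK24} treat resets under
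ordinary, non-commutative context-free control, again through the
Parikh images of the segments between last resets.

We are not aware of an earlier use of debts for this problem. The
general idea of postponing many checks to one final zero test is,
however, familiar from lower bounds for Petri nets, for instance from
the controlling counters of Czerwi\'nski and Orlikowski~\cite{CO21}.

Lemma~\ref{lem:euler} is due to Esparza~\cite{Esp97}, and its
expression by a small formula to Verma, Seidl and
Schwentick~\cite{VSS05}. Our proof of it is a version of Hierholzer's
construction of Euler tours by inserting cycles, which
Kopczy\'nski~\cite[Prop.~4.1]{Kop10} also applies to grammars.

We claim no novelty for the ingredients of
Section~\ref{sec:inclusion}. Reducing a universal variable modulo a
constant, and forcing a bit by an equation $y+y'=1$, both occur
in~\cite{CHH18}. Reducing multiplicities modulo determinants is
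standard, see e.g.~\cite{Kop10}. Simon~\cite{Sim18} has another proof
of the unary lower bound, and Chistikov and Haase~\cite{CH17} treat
integer programs with any fixed number of quantifier alternations.

\section{Preliminaries}

This section fixes notation and defines the model of~\cite{CHH18}.

\subsection{General Notation.}

We write $\nat=\{0,1,\dots\}$ and $[k]=\{1,\dots,k\}$. Vectors are
indexed by finite sets and compared componentwise, and numbers are
written in binary by default. For a set $R$ of indices, $\vec{1}_R$ is
its characteristic vector, and $\vec{u}_{|R}$ is $\vec{u}$ with the
entries in $R$ replaced by zero. A \emph{commutative word} over an
alphabet $N$ is a vector in $\nat^N$. We identify letters with unit
vectors and write $\varepsilon$ for the zero vector. The \emph{Parikh
image} $\pi(\gamma)\in\nat^P$ of a word $\gamma\in P^*$ counts the
occurrences of each letter in $\gamma$.

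\subsection{Presburger Arithmetic.}

An \emph{existential Presburger formula} is built from linear
equations and inequalities with integer coefficients by means of
$\wedge$, $\vee$ and $\exists$. Negation of quantifier-free
subformulas can be allowed at no cost. Variables range over $\nat$,
except that those for counter values range over $\zint$ and stand for
differences of two natural numbers. Sets defined by such formulas are
semi-linear~\cite{GS66}.

\begin{proposition}[\cite{BT76,GJ79}]\label{prop:pa}
  Satisfiability of existential Presburger formulas is in \NP. It is
  \NP-hard already for systems $A\vec{x}=\vec{b}$ over $\nat$.
\end{proposition}

\subsection{Commutative Grammars with Integer Counters and Resets.}

\begin{definition}
  A \emph{\ZCFGr} is a tuple $\mathcal{G}=(N,C,P,S)$ with finite sets
  $N$ of non-terminals, $C$ of counters and $P$ of productions, and an
  axiom $S\in N$. A production has the form
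  $p=(a_p,R_p,\vec{z}_p,w_p)$, where $a_p\in N$, $R_p\subseteq C$,
  $\vec{z}_p\in\zint^C$ and $w_p\in\nat^N$.
\end{definition}

Throughout, $d=|C|$. We say that $p$ \emph{consumes} $a_p$ and
\emph{produces} every $a$ with $w_p(a)>0$. For $s,t\in\nat^N$, we
write $s\xrightarrow{p}t$ if $s(a_p)>0$ and $t=s-a_p+w_p$. A word
$\gamma\in P^*$ that labels a sequence of such steps is a
\emph{derivation}. A \emph{configuration} is a pair
$(s,\vec{u})\in\nat^N\times\zint^C$, and we put
\[
  (s,\vec{u})\xrightarrow{p}(t,\ \vec{u}_{|R_p}+\vec{z}_p)
  \qquad\text{whenever } s\xrightarrow{p}t .
\]
A sequence of these steps is a \emph{run}, and $\to^*$ denotes the
existence of a run. Counters never disable a production, so a
derivation and an initial counter vector always determine a run.

Given $\mathcal{G}$, $(s,\vec{u})$ and $(t,\vec{v})$,
\emph{reachability} asks whether $(s,\vec{u})\to^*(t,\vec{v})$, and
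\emph{coverability} asks whether $(s,\vec{u})\to^*(t,\vec{v}')$ for
some $\vec{v}'\ge\vec{v}$. The \emph{reachability set}
$\reach(\mathcal{G},\vec{u})$ consists of all $\vec{v}$ such that
$(S,\vec{u})\to^*(t,\vec{v})$ for some $t$. \emph{Inclusion} asks
whether $\reach(\mathcal{G},\vec{u})\subseteq
\reach(\mathcal{H},\vec{v})$ for two grammars with the same counters.

A grammar is a \emph{\ZVASS} if it has no resets and every $w_p$ has
length at most one. In this case the words in configurations are also
required to have length at most one. A \emph{\ZVAS}, or integer vector
addition system, is a \ZVASS\ with $N=\{S\}$.

\section{Reachability and Coverability}

We first recall why the two problems are equivalent, and then prove
the main theorem.

\subsection{The Two Problems are Interreducible}

The reductions are essentially those of~\cite{HH14,CHH18}.

\begin{proposition}\label{prop:equiv}
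  For \ZCFGr, for \ZVASS\ and for \ZVAS, reachability and coverability
  reduce to each other in logarithmic space.
\end{proposition}

\begin{proof}
  Give every counter a twin that is reset with it and receives the
  opposite updates. Then $(s,\vec{u})\to^*(t,\vec{v})$ if and only if
  $(t,(\vec{v},-\vec{v}))$ can be covered from
  $(s,(\vec{u},-\vec{u}))$.

  For the other reduction, add a fresh non-terminal $D$ to $s$ and to
  $t$, with a production $(D,\emptyset,-\vec{1}_{\{c\}},D)$ for each
  $c\in C$. Appending these decrements turns a covering run into one
  that hits the target. Conversely, deleting them from a run cannot
  lower its final values, since all updates are monotone. For \ZVASS\
  and \ZVAS, the case $s=\varepsilon$ is trivial. Otherwise leave $s$
  and $t$ unchanged and use the letter $s$ as $D$. As there are no
  resets, the decrements can be made at the start of the run. \qed
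\end{proof}

\subsection{The Two Problems are NP-Complete}

Fix a \ZCFGr\ $\mathcal{G}$. We extend configurations by a vector
$\vec{e}\in\nat^C$ of \emph{debts}. Whenever $s\xrightarrow{p}t$, we
allow two steps from $(s,\vec{u},\vec{e})$:
\begin{align*}
  &\text{an \emph{eager} step to}
  && (t,\ \vec{u}_{|R_p}+\vec{z}_p,\ \vec{e}_{|R_p}),\\
  &\text{a \emph{lazy} step to}
  && (t,\ \vec{u}+\vec{z}_p,\ \vec{e}+\vec{1}_{R_p}).
\end{align*}
A \emph{move} is either one eager step or a possibly empty sequence of
lazy steps.

For example, take a single counter with initial value $5$. Let $p$
reset it and add $1$, and let $q$ add $2$. Along $pqpq$ the counter
takes the values $1,3,1,3$. If only the second $p$ is eager, the pairs
of value and debt are $(6,1)$, $(8,1)$, $(1,0)$, $(3,0)$, and the
final value is correct. If only the first $p$ is eager, they are
$(1,0)$, $(3,0)$, $(4,1)$, $(6,1)$, and the remaining debt exposes the
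error.

\begin{lemma}\label{lem:lazy}
  We have $(s,\vec{u})\to^*(t,\vec{v})$ if and only if some sequence
  of $2d+1$ moves leads from $(s,\vec{u},\vec{0})$ to
  $(t,\vec{v},\vec{0})$.
\end{lemma}

\begin{proof}
  Take any run $(s,\vec{u})\xrightarrow{\gamma}(t,\vec{y})$ and label
  each of its steps eager or lazy. Executed from
  $(s,\vec{u},\vec{0})$, the labelled steps lead to some
  $(t,\vec{y}',\vec{e})$. The \emph{last reset} of a counter $c$ is
  the last step whose production $p$ has $c\in R_p$. We claim that
  \begin{enumerate}
  \item[(a)] $\vec{e}(c)=0$ if and only if the last reset of $c$ is
    eager or does not exist;
  \item[(b)] if $\vec{e}(c)=0$, then $\vec{y}'(c)=\vec{y}(c)$.
  \end{enumerate}
  A step of either kind with $c\notin R_p$ updates $c$ as the run does
  and leaves its debt alone. So it suffices to check (a) and (b) just
  after the last reset, or at the start if there is none. At the start
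  they are trivial. After a lazy reset the debt is positive. After an
  eager reset the debt is zero and $c$ has the value $\vec{z}_p(c)$,
  as it does in the run.

  Every sequence of moves from $(s,\vec{u},\vec{0})$ comes from a
  labelled run, so (b) proves the ``if'' direction. For ``only if'',
  label as eager exactly the last resets. By (a) and (b) we arrive at
  $(t,\vec{v},\vec{0})$. There are at most $d$ eager steps, so at most
  $2d+1$ moves are needed, and we pad with empty ones. \qed
\end{proof}

Lazy steps only add vectors, so the effect of a sequence of them
depends only on its Parikh image. It remains to say which vectors are
Parikh images of derivations. The letters must balance, and every
letter that is consumed must be traceable back to the initial word.

\begin{lemma}[cf.~\cite{Esp97,VSS05}]\label{lem:euler}
  Let $s,t\in\nat^N$ and $\vec{x}\in\nat^P$. There is a derivation
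  from $s$ to $t$ with Parikh image $\vec{x}$ if and only if
  \begin{equation}\label{eq:balance}
    t=s+\sum_{p\in P}\vec{x}(p)\,(w_p-a_p)
  \end{equation}
  and there are \emph{ranks} $\vec{r}\in\nat^N$ such that every
  $a\in N$ satisfies
  \begin{equation}\label{eq:rank}
    \sum_{p:\,a_p=a}\vec{x}(p)=0\ \vee\ s(a)>0\ \vee
    \bigvee_{q:\,w_q(a)>0}
    \bigl(\vec{x}(q)>0\wedge\vec{r}(a_q)<\vec{r}(a)\bigr).
  \end{equation}
\end{lemma}

\begin{proof}
  A derivation clearly satisfies~\eqref{eq:balance}. Let $\vec{r}(a)$
  be the number of steps after which $a$ is first present, or $0$ if
  it never is. If $a$ is consumed and is not in $s$, then the first
  production that produces $a$ serves as $q$ in~\eqref{eq:rank}.

  Conversely, let $\gamma$ be a longest derivation from $s$ with
  $\pi(\gamma)\le\vec{x}$. Let $s'$ be its final word and put
  $\vec{y}=\vec{x}-\pi(\gamma)$, so that
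  \begin{equation}\label{eq:rest}
    t=s'+\sum_{p\in P}\vec{y}(p)\,(w_p-a_p).
  \end{equation}
  If $\vec{y}=\vec{0}$ we are done, so suppose not. Call $p$
  \emph{pending} if $\vec{y}(p)>0$, and let $U\ne\emptyset$ be the set
  of letters consumed by pending productions. Call a letter
  \emph{seen} if it occurs in $s$ or is produced in $\gamma$.

  Let $a\in U$. Then $s'(a)=0$, because $\gamma$ cannot be extended.
  Since $t(a)\ge0$, \eqref{eq:rest} shows that some pending production
  $q_a$ produces $a$. If $a$ is not seen, we take for $q_a$ the
  production supplied by~\eqref{eq:rank}, which is pending because it
  cannot occur in $\gamma$. Let $f(a)\in U$ be the letter that $q_a$
  consumes.

  The map $f\colon U\to U$ has a cycle, of length $\ell$ say. As $f$
  lowers the rank of every unseen letter, this cycle contains a seen
  letter $b$. Consider
  \[
    \delta=q_{f^{\ell-1}(b)}\cdots q_{f(b)}\,q_b .
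  \]
  Its first production consumes $b$, each production produces the
  letter that the next one consumes, and the last one produces $b$.
  Thus $\delta$ is a derivation from $b$ to a word containing $b$. We
  can therefore insert it into $\gamma$ at a point where $b$ is
  present, and the rest of $\gamma$ remains applicable. The
  productions of $\delta$ are pending, and they are distinct because
  they consume distinct letters. So the longer derivation still has
  Parikh image at most $\vec{x}$, a contradiction. \qed
\end{proof}

We can now write down the formula.

\begin{theorem}\label{thm:main}
  From a \ZCFGr\ $\mathcal{G}$ one can compute in polynomial time an
  existential Presburger formula
  $\Phi_{\mathcal{G}}(s,\vec{u},t,\vec{v})$ that holds if and only if
  $(s,\vec{u})\to^*(t,\vec{v})$. Reachability and coverability for
  \ZCFGr\ are \NP-complete.
\end{theorem}

\begin{proof}
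  Let $\varphi(s,\vec{x},t)$ be the condition of
  Lemma~\ref{lem:euler}, which is an existential formula as it stands.
  For tuples of variables $\kappa=(s,\vec{u},\vec{e})$ and
  $\kappa'=(t,\vec{v},\vec{e}')$, put
  \begin{align*}
    \mathit{eager}(\kappa,\kappa') &:= \bigvee_{p\in P}
      \Bigl(s(a_p)>0\ \wedge\
      \kappa'=(s-a_p+w_p,\ \vec{u}_{|R_p}+\vec{z}_p,\
      \vec{e}_{|R_p})\Bigr),\\
    \mathit{lazy}(\kappa,\kappa') &:= \exists\vec{x}.\
      \varphi(s,\vec{x},t)\ \wedge\
      (\vec{v},\vec{e}')=(\vec{u},\vec{e})+
      \sum_{p\in P}\vec{x}(p)\,(\vec{z}_p,\vec{1}_{R_p}).
  \end{align*}
  All atoms are linear, since $a_p$, $R_p$, $\vec{z}_p$ and $w_p$ are
  constants. By Lemma~\ref{lem:euler}, the disjunction of the two
  formulas defines a move. By Lemma~\ref{lem:lazy} we may take
  \begin{multline*}
    \Phi_{\mathcal{G}}(s,\vec{u},t,\vec{v}) :=
    \exists\kappa_0,\dots,\kappa_{2d+1}.\
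    \kappa_0=(s,\vec{u},\vec{0})\ \wedge\
    \kappa_{2d+1}=(t,\vec{v},\vec{0})\\
    \wedge\ \bigwedge_{i=0}^{2d}
    \bigl(\mathit{eager}(\kappa_i,\kappa_{i+1})\vee
    \mathit{lazy}(\kappa_i,\kappa_{i+1})\bigr),
  \end{multline*}
  which can be written down in polynomial time.

  Reachability is thus in \NP\ by Proposition~\ref{prop:pa}. For
  hardness, given a system $A\vec{x}=\vec{b}$, take a production
  $(S,\emptyset,\vec{z},S)$ for each column $\vec{z}$ of $A$. The
  system is solvable over $\nat$ exactly when
  $(S,\vec{0})\to^*(S,\vec{b})$. Proposition~\ref{prop:equiv}
  transfers both bounds to coverability. \qed
\end{proof}

In particular, $\reach(\mathcal{G},\vec{u})$ is defined by
$\exists t.\,\Phi_{\mathcal{G}}(S,\vec{u},t,\vec{v})$ and is
semi-linear.

The statement in~\cite{CHH18} also mentions the auxiliary data of the
proof given there, and we finish by deducing that version. Let
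$P=\{p_1,\dots,p_k\}$. Consider a tuple
$(\vec{\alpha}_1,\dots,\vec{\alpha}_k,\sigma,m)$, where
$\vec{\alpha}_i\in\nat^P$, $\sigma$ is a permutation of $[k]$ and
$m\in[k]$. It is a \emph{generalized Parikh image} of $\gamma$ if
$\vec{\alpha}_i=\vec{0}$ for $i<m$ and
\[
  \gamma=\gamma_m\,p_{\sigma(m)}\cdots\gamma_k\,p_{\sigma(k)},
\]
where each $\gamma_i$ has Parikh image $\vec{\alpha}_i$ and contains
no $p_{\sigma(h)}$ with $h<i$.

\begin{corollary}\label{cor:gpi}
  From $\mathcal{G}$ one can compute in polynomial time an existential
  Presburger formula stating that some run from $(s,\vec{u})$ to
  $(t,\vec{v})$ has the generalized Parikh image
  $(\vec{\alpha}_1,\dots,\vec{\alpha}_k,\sigma,m)$, with all of these
  data as free variables.
\end{corollary}

\begin{proof}
  Give each production a new counter that it increments and that is
  never reset. Starting these counters at zero, we obtain from
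  Theorem~\ref{thm:main} a formula $\Theta(\kappa,\vec{x},\kappa')$
  stating that a run of $\mathcal{G}$ with Parikh image $\vec{x}$
  leads from the configuration $\kappa$ to the configuration
  $\kappa'$. Now transcribe the definition. Quantify existentially
  over configurations $\kappa_i$ and $\kappa_i'$ with
  $\kappa_1=(s,\vec{u})$ and $\kappa_{k+1}=(t,\vec{v})$. Require that
  $m\in[k]$, that $\sigma(1),\dots,\sigma(k)$ are distinct elements of
  $[k]$, and that for all $i,j\in[k]$,
  \begin{align*}
    i<m &\ \Rightarrow\
      \vec{\alpha}_i=\vec{0}\wedge\kappa_{i+1}=\kappa_i,\\
    i\ge m\wedge\sigma(i)=j &\ \Rightarrow\
      \Theta(\kappa_i,\vec{\alpha}_i,\kappa_i')\wedge
      \Theta(\kappa_i',\vec{1}_{\{p_j\}},\kappa_{i+1}),\\
    \textstyle\bigvee_{h<i}\sigma(h)=j &\ \Rightarrow\
      \vec{\alpha}_i(p_j)=0 .
  \end{align*}
  The premises are quantifier-free, so the formula is existential.
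  \qed
\end{proof}

\section{Inclusion}\label{sec:inclusion}

\subsection{Arbitrary Grammars}

The \coNEXP-completeness of inclusion follows from
Theorem~\ref{thm:main} just as in~\cite{CHH18}. An inclusion between
two existentially defined sets is a $\forall^*\exists^*$ sentence of
Presburger arithmetic, and the truth of such sentences is decidable in
\coNEXP~\cite{Haa14}. Inclusion is \coNEXP-hard already for
\ZVASS~\cite{HH14}. We have nothing to add to this deduction.

\subsection{Integer Vector Addition Systems}

\begin{theorem}\label{thm:inclusion}
  Inclusion for \ZVAS\ is \PiP-complete, whether numbers are written
  in binary or in unary.
\end{theorem}

\begin{proof}
  For a \ZVAS\ we have $\reach(\mathcal{G},\vec{u})=U+A\nat^m$. Here
  the columns of $A$ are the $\vec{z}_p$ with $w_p=S$, and $U$
  consists of $\vec{u}$ and of the vectors $\vec{u}+\vec{z}_p$ with
  $w_p=\varepsilon$. So we have to decide inclusions
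  \begin{equation}\label{eq:incl}
    U+A\nat^m\subseteq V+B\nat^n,
  \end{equation}
  where $U,V\subseteq\zint^d$ are finite and non-empty.

  \emph{Lower bound.} Deciding a Boolean sentence
  $\forall X_1\dots X_m\,\exists Y_1\dots Y_k.\,\psi$ with $\psi$ in
  3-CNF is \PiP-hard~\cite{Sto76,Wra76}. Take an unknown $y_L$ for
  each literal $L$, an unknown $g_K$ for each clause $K$, and unknowns
  $h_1,\dots,h_m$, all over $\nat$. For $\vec{x}\in\nat^m$, consider
  the system
  \begin{align*}
    1&=y_Z+y_{\neg Z}
      &&\text{for each variable $Z$},\\
    \vec{x}(i)&=y_{X_i}+2h_i
      &&\text{for each $i\in[m]$},\\
    2&=y_{\neg L_1}+y_{\neg L_2}+y_{\neg L_3}+g_K
      &&\text{for each clause $K=L_1\vee L_2\vee L_3$}.
  \end{align*}
  The first line says that the $y_L$ form a truth assignment. The
  second says that it gives $X_i$ the value $\vec{x}(i)\bmod 2$, and
  the third that no clause has three false literals. Hence the
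  sentence is true if and only if the system is solvable for every
  $\vec{x}$. The system has the form $\vec{u}+A\vec{x}=B\vec{y}$,
  where $\vec{y}$ lists all the unknowns and all entries of $\vec{u}$,
  $A$ and $B$ lie in $\{0,1,2,3\}$. Its solvability for every
  $\vec{x}$ is~\eqref{eq:incl} with $U=\{\vec{u}\}$ and
  $V=\{\vec{0}\}$, an instance of \ZVAS\ inclusion of polynomial size
  in unary.

  \emph{Upper bound.} Let $\beta\ge1$ bound the absolute values of the
  entries of $B$. Then $\Delta=d!\,\beta^d$ bounds those of its minors
  and has polynomially many bits. We claim that~\eqref{eq:incl} holds
  if and only if
  \begin{enumerate}
  \item[(i)] for each column $\vec{a}_j$ of $A$ there is
    $k_j\in[\Delta]$ with $k_j\vec{a}_j\in B\nat^n$, and
  \item[(ii)] $\vec{u}+A\vec{x}\in V+B\nat^n$ for all $\vec{u}\in U$
    and $\vec{x}\in\{0,\dots,\Delta-1\}^m$.
  \end{enumerate}
  This suffices, since by Proposition~\ref{prop:pa} condition (i) is
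  in \NP\ and condition (ii) is in \PiP.

  Assume (i) and (ii), and let $\vec{u}\in U$ and $\vec{x}\in\nat^m$.
  Put $\vec{x}'(j)=\vec{x}(j)\bmod k_j$. Then
  $\vec{u}+A\vec{x}'\in V+B\nat^n$ by (ii), and
  $A(\vec{x}-\vec{x}')\in B\nat^n$ by (i). Adding the two
  gives~\eqref{eq:incl}.

  Conversely, assume~\eqref{eq:incl}. Then (ii) is immediate. Fix
  $\vec{u}\in U$ and a column $\vec{a}_j$. For every integer
  $\ell\ge1$ there is $\vec{v}\in V$ such that
  $\vec{a}_j+(\vec{u}-\vec{v})/\ell$ lies in the cone
  $B\,\mathbb{R}_{\ge0}^n$. As $V$ is finite and the cone is closed,
  $\vec{a}_j$ lies in it too. By Carath\'eodory's theorem, $\vec{a}_j$
  is a non-negative combination of linearly independent columns of
  $B$. By Cramer's rule, the coefficients are rational with a common
  denominator $k_j\le\Delta$. This proves (i). \qed
\end{proof}

\section{Conclusion}

Once skipped resets are recorded as debts, a run with $d$ counters
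needs to execute the resets of at most $d$ of its steps. A single test
at the end certifies that skipping the others did no harm. This
reduces the main theorem of~\cite{CHH18} to the Euler-type description
of derivations. Lemma~\ref{lem:lazy} uses nothing about grammars
except that the counters never disable a step. The same formula
therefore works for any control structure in which the relation ``some
path from $s$ to $t$ has Parikh image $\vec{x}$'' has a small
existential Presburger definition.

\begin{thebibliography}{99}

\bibitem{BHMR21}
M.~Blondin, C.~Haase, F.~Mazowiecki, M.~Raskin, Affine extensions of
integer vector addition systems with states, Log. Methods Comput. Sci.
17~(3) (2021). arXiv:1909.12386.

\bibitem{BT76}
I.~Borosh, L.~B. Treybig, Bounds on positive integral solutions of
linear Diophantine equations, Proc. Amer. Math. Soc. 55 (1976)
299--304.

\bibitem{CH17}
D.~Chistikov, C.~Haase, On the complexity of quantified integer
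programming, in: ICALP 2017, vol.~80 of LIPIcs, 94:1--94:13.

\bibitem{CHH18}
D.~Chistikov, C.~Haase, S.~Halfon, Context-free commutative grammars
with integer counters and resets, Theor. Comput. Sci. 735 (2018)
147--161. arXiv:1511.04893.

\bibitem{CO21}
W.~Czerwi\'nski, \L.~Orlikowski, Reachability in vector addition
systems is Ackermann-complete, in: FOCS 2021, 1229--1240.

\bibitem{DFS98}
C.~Dufourd, A.~Finkel, P.~Schnoebelen, Reset nets between decidability
and undecidability, in: ICALP 1998, vol.~1443 of LNCS, 103--115.

\bibitem{Esp97}
J.~Esparza, Petri nets, commutative context-free grammars, and basic
parallel processes, Fundam. Inform. 31~(1) (1997) 13--25.

\bibitem{GJ79}
M.~R. Garey, D.~S. Johnson, Computers and Intractability, W.~H.
Freeman, 1979.

\bibitem{GS66}
S.~Ginsburg, E.~H. Spanier, Semigroups, Presburger formulas, and
languages, Pac. J. Math. 16~(2) (1966) 285--296.

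\bibitem{Haa14}
C.~Haase, Subclasses of Presburger arithmetic and the weak EXP
hierarchy, in: CSL-LICS 2014, 47:1--47:10.

\bibitem{HH14}
C.~Haase, S.~Halfon, Integer vector addition systems with states, in:
RP 2014, vol.~8762 of LNCS, 112--124. arXiv:1406.2590.

\bibitem{Kop10}
E.~Kopczy\'nski, Complexity of problems for commutative grammars,
arXiv:1003.4105, 2010.

\bibitem{KH26}
T.~Kucharek, P.~Hofman, Integer reachability in VASS with transfers: a
refined complexity analysis, arXiv:2610.01440, 2026.

\bibitem{PK24}
N.~Pimpalkhare, Z.~Kincaid, Monotone procedure summarization via
vector addition systems and inductive potentials, Proc. ACM Program.
Lang. 8 (OOPSLA2) (2024), article 337.

\bibitem{Sim18}
H.~U. Simon, On the containment problem for linear sets, in: STACS
2018, vol.~96 of LIPIcs, 55:1--55:12.

\bibitem{Sto76}
L.~J. Stockmeyer, The polynomial-time hierarchy, Theor. Comput. Sci.
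3~(1) (1976) 1--22.

\bibitem{VSS05}
K.~N. Verma, H.~Seidl, T.~Schwentick, On the complexity of equational
Horn clauses, in: CADE-20, vol.~3632 of LNCS, 337--352, 2005.

\bibitem{Wra76}
C.~Wrathall, Complete sets and the polynomial-time hierarchy, Theor.
Comput. Sci. 3~(1) (1976) 23--33.

\end{thebibliography}

\end{document}
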